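# Universality and two-body losses: the slowest many-body decay in the Bose–Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full Lindblad dynamics of an arbitrary number of bosons on a ring of $L$ sites with on-site two-body losses. For every interaction strength, loss rate and initial state, we prove that the mean number of particles is at most $2+CL(\Gamma t)^{-1/5}$ for $\Gamma t\ge1$, where $\Gamma$ is an explicit rate and $C$ is a numerical constant. The exponent $1/5$ is optimal. Throughout the window $L^3\ll t\ll L^5$, a dressed Fermi sea centered at quasimomentum $\pi/2$ retains a number of particles of order $Lt^{-1/5}$. For $3\le N\ll L^{2/5}$, the longest lifetime of an $N$-particle state before its first loss is of order $L^5/N^6$. The proofs use neither integrability nor a kinetic approximation.

## I. Introduction

Lossy quantum gases are among the simplest open systems whose relaxation follows power laws that do not depend on microscopic details [2]. For two-body losses, which are realized with ultracold molecules [3], this universality is usually described by two exponents. The first gives the size dependence of the asymptotic decay rate (ADR), $\lambda_{\rm ADR}\sim L^{-\alpha}$. The second gives the decay of the density, $n(t)\sim t^{-\beta}$.

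Marché, Yoshida, Nardin, Katsura and Mazza computed both exponents at arbitrary coupling for two particles [1]. On the lattice they found $\alpha=5$. In the window $L^3\ll t\ll L^5$ they found $\beta=1/2$ or $3/2$, with logarithmic corrections, for two specific initial states. They left the many-body Lindblad problem open. There, repeated losses prevent a reduction to a non-Hermitian Hamiltonian, and the Bethe ansatz fails [4].

Many-body predictions for $\beta$ rest on approximate kinetic equations. In the hard-core regime [5], rate equations give $\beta=1/2$ [6], with a dependence on the initial momentum distribution [7]. Hosseinabadi and Moessner recently used a $T$-matrix resummation to treat finite loss rates [8]. On the lattice they predict a transition between $\beta=1/2$ and $\beta=1$ [9]. On the rigorous side, the moment bounds used by Lemm and Möbus [10] hold for all initial states, but they saturate at a nonzero constant. Many-body decay rates have been obtained for the integrable fermionic Hubbard chain [1,11].

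In this article we determine the slowest decay that the exact bosonic dynamics allows. Its exponent is $\beta=1/5=1/\alpha$ for all couplings. The upper bound is uniform in the system size, so it applies at finite density. The matching lower bound covers the time window of Ref. [1], and it involves up to $L^{2/5}$ particles and a comparable number of loss events.

We borrow several general ideas. Adding a small auxiliary term to a decreasing quantity is the method of hypocoercivity [12,13]. Our auxiliary term is a time-integrated observable, as in Kato's theory of smooth operators [14]. The slow states combine Girardeau's Bose–Fermi mapping [15] with the first strong-coupling correction of a Bethe-type wavefunction [16].

Section II defines the model and Sec. III states the results. Section IV constructs a Lyapunov functional and bounds the ADR. Section V proves the two bounds on the particle number, and Sec. VI concludes. Three appendices contain the proofs of the lemmas.

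## II. Model and effective non-Hermitian dynamics

We consider bosons on a ring of $L\ge3$ sites, with unit hopping, interaction $U\in\mathbb R$ and jump operators $\sqrt{\gamma/2}\,b_j^2$, $\gamma>0$. Let

$$
N=\sum_j n_j,\qquad D=\sum_j n_j(n_j-1),\qquad g=U-\frac{i\gamma}{2}.
$$

The effective Hamiltonian is

$$
H_{\rm eff}=H_{\rm hop}+\frac g2D,\qquad H_{\rm hop}=-\sum_j\big(b_{j+1}^\dagger b_j+{\rm h.c.}\big).
$$

We collect the jumps in the map $\mathbf b\psi=(\sqrt{\gamma/2}\,b_j^2\psi)_j$, so that $\mathbf b^\dagger\mathbf b=\gamma D/2$. Observables evolve with the generator

$$
\mathcal L^*(X)=i\big(H_{\rm eff}^\dagger X-XH_{\rm eff}\big)+\frac\gamma2\sum_j b_j^{\dagger2}Xb_j^2 .\tag{1}
$$

In particular, $\mathcal L^*(N)=-\gamma D$. We study $\mathcal N(t)={\rm Tr}[\rho(t)N]$.

The initial state is any density matrix with a bounded number of particles, and no estimate depends on that bound. All our observables commute with $N$, so operator inequalities can be checked in each finite-dimensional sector. The symbols $c$ and $C$ denote positive numerical constants, which may change from line to line. They never depend on $L$, $U$, $\gamma$ or the state. We write

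$$
\Gamma=\frac{\gamma}{1+|g|^2}\le1,\qquad \Gamma_0=\frac{\gamma}{|g|^2},\qquad \gamma_*=\min(\gamma,1).
$$

## III. Summary of results

**Theorem 1 (upper bounds).** *For every initial state and $\Gamma t\ge1$,*

$$
\mathcal N(t)\le 2+C\,L\,(\Gamma t)^{-1/5}\,e^{-c\Gamma t/L^5}.\tag{2}
$$

*In each sector with $N\ge3$, setting $M=\min(N,L^{2/3})$, for all $t\ge0$,*

$$
\|e^{-iH_{\rm eff}t}\|^2\le2\exp\big(-c\,\Gamma M^6t/L^5\big).\tag{3}
$$

The additive constant in Eq. (2) is necessary, because even rings have two-particle dark states [1]. In the thermodynamic limit, Eq. (2) gives $n(t)\le C(\Gamma t)^{-1/5}$.

**Theorem 2 (lower bounds).** *Let $\gamma L\ge1$, $N_0\ge2$ and $N_0^5\le c\gamma_*L^2$. There is a normalized $N_0$-particle initial state $\psi_0$ such that, for all $t\ge0$,*

$$
\mathcal N(t)\ge N_0\Big(1-C\,\Gamma_0t\,\frac{N_0^5}{L^5}\Big),\qquad
\|e^{-iH_{\rm eff}t}\psi_0\|^2\ge1-C\,\Gamma_0t\,\frac{N_0^6}{L^5}.\tag{4}
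$$

Let $\mathcal N_{\max}(t)$ be the supremum of $\mathcal N(t)$ over initial states.

**Corollary.** *If $\gamma L\ge1$ and $CL^3/\gamma_*\le\Gamma_0t\le cL^5$, then*

$$
c\,L\,(\Gamma_0t)^{-1/5}\le\mathcal N_{\max}(t)-2\le C\,L\,(\Gamma t)^{-1/5}.\tag{5}
$$

At the beginning of this window the retained number is of order $L^{2/5}$. Hence no bound of the form ${\rm const}+{\rm const}\times Lt^{-\beta}$ with $\beta>1/5$ can hold for all states and sizes. Table I compares these results with the two-particle ones.

| | Two particles [1] | Many particles |
|---|---|---|
| Longest lifetime before the first loss | $L^5$ | $L^5/N^6$ for $3\le N\ll L^{2/5}$ |
| $\mathcal N(t)$ for $L^3\ll t\ll L^5$ | $t^{-1/2}$ or $t^{-3/2}$ with a logarithm, for two given states | $Lt^{-1/5}$, for the slowest state |
| Density for $L\to\infty$ | not applicable | at most of order $t^{-1/5}$, for all states |

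*Table I. Scalings at fixed $U$ and $\gamma$.*

The exponent can be guessed from the rate equation of Ref. [6], in which a pair decays at a rate proportional to $(\sin k-\sin k')^2$. A Fermi sea of density $n$ centered at $\pi/2$ has a velocity spread of order $n^2$, which suggests $\dot n\sim-n^6$. We do not use this heuristic in the proofs.

## IV. Consecutive triples, Lyapunov functional and asymptotic decay rate

The upper bound rests on a lack of space. Three free particles spread beyond a distance $R$ within a time of order $R^3$. On the ring, three consecutive particles span only $2L/N$ sites on average. Something must prevent them from spreading, and we show that it is controlled by the loss rate.

### A. Marked configurations

Fix $N\ge3$. A *marked configuration* $z=(x,\eta)$ consists of three tagged positions $x\in\mathbb Z^3$ and occupation numbers $\eta:\mathbb Z\to\mathbb N$ for $N-3$ untagged bosons. We identify $z$ with its translate by $L$. Let $n(z)$ be the total occupation that $z$ induces on the ring.

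For an $N$-particle state $\psi$, with site indices taken modulo $L$, define

$$
\tilde\psi(z)=\langle0|\,b_{x_1}b_{x_2}b_{x_3}\prod_j\frac{b_j^{\eta_j}}{\sqrt{\eta_j!}}\,|\psi\rangle=\sqrt{\frac{n(z)!}{\eta!}}\;\psi(n(z)),\tag{6}
$$

where $n!=\prod_jn_j!$. Let $h$ be the free hopping Hamiltonian of the three tagged particles on $\mathbb Z$. A superscript $\eta$ denotes an operator acting on the untagged bosons on $\mathbb Z$. The canonical commutation relations give

$$
\widetilde{H_{\rm hop}\psi}=(h+H^\eta_{\rm hop})\tilde\psi,\qquad \widetilde{b_j^2\psi}=(b_j^\eta)^2\tilde\psi .\tag{7}
$$

The four *gaps* of $z$ are

$$
x_2-x_1,\qquad x_3-x_2,\qquad \min\eta-x_3,\qquad x_1+L-\max\eta ,
$$

where $\min\eta$ and $\max\eta$ are the extreme occupied sites. For $N=3$, the last two gaps are both defined as $x_1+L-x_3$. We call $z$ *ordered* if all gaps are nonnegative. A *tie* is a pair of particles on the same ring site, at least one of which is tagged. Set

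$$
w(z)=\begin{cases}1&z\text{ ordered, with no tie},\\ 1/2&z\text{ ordered, with exactly one tie},\\ 0&\text{otherwise},\end{cases}
\qquad V\psi=w\tilde\psi .
$$

Then $|V\psi(z)|^2=w(z)|\psi(n(z))|^2$.

List the particles of a ring configuration as $\dots\le y_i\le y_{i+1}\le\dots$, with $y_{i+N}=y_i+L$. Its ordered markings are the $N$ choices $x=(y_i,y_{i+1},y_{i+2})$. Therefore $V^\dagger V\le N$. At most $D$ particles lie on multiply occupied sites, so at most $3D$ markings have $w<1$.

The weight $1/2$ makes all errors that do not involve multiple occupancy cancel.

**Lemma 1.** *Let $S=VH_{\rm eff}-(h+H^\eta_{\rm eff})V$.*

*(a) $\|S\psi\|^2\le C(1+|g|^2)\langle\psi,D\psi\rangle$. Moreover, $S\psi(z)=0$ unless some gap of $z$ lies in $\{-1,0,1\}$.*

*(b) Set $V=0$ on sectors with $N\le2$. If $a\ge0$ is bounded, acts on $x$ only and is translation invariant, then*

$$
\sum_jb_j^{\dagger2}V^\dagger aVb_j^2-V^\dagger aD^\eta V\le6\|a\|D .
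$$

The proof is in Appendix A.

### B. Free dispersion of three particles

For $R\ge1$ let

$$
G(x)=f(x_1-x_2)f(x_3-x_2),\qquad f(d)=\Big(\frac{\sin(d/2R)}{d/2R}\Big)^2 .
$$

We have $0\le f\le1$ and $f(d)\ge1-|d|/(3R)$, as shown in Appendix B. The spans $y_{i+2}-y_i$ add up to $2L$. Hence

$$
V^\dagger GV\ge N-\frac{2L}{3R}-3D.\tag{8}
$$

**Lemma 2.** *There is a translation-invariant operator $a\ge0$ on $\ell^2(\mathbb Z^3)$ such that*

$$
i[h,a]\le-G+\tfrac14,\qquad\|a\|\le CR^3,\qquad\|\mathbb 1_\Pi\,a\|\le CR^{5/2}.\tag{9}
$$

*Here $\Pi$ is any plane $x_r={\rm const}$ or $x_r-x_s={\rm const}$. The same bounds hold on $\ell^2(\mathbb Z^3/(L,L,L)\mathbb Z)$ for planes of the second kind.*

The proof is in Appendix B. The gain of $R^{-1/2}$ in the last bound is what makes the final exponent sharp.

### C. The Lyapunov inequality

Define $A=V^\dagger aV$, so that $0\le A\le CR^3N$. We insert the definition of $S$ in Eq. (1) and use $i(H_{\rm eff}^{\eta\dagger}-H^\eta_{\rm eff})=-\gamma D^\eta/2$. This gives

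$$
\mathcal L^*(A)=V^\dagger i[h,a]V+i\big(S^\dagger aV-V^\dagger aS\big)+\frac\gamma2\Big(\sum_jb_j^{\dagger2}Ab_j^2-V^\dagger aD^\eta V\Big).
$$

By Eqs. (8) and (9), the first term is at most $-\frac34N+L/R+3D$. By Lemma 1(b), the last term is at most $C\gamma R^3D$.

For the middle term, fix $\eta$. By Lemma 1(a), $S\psi(\cdot,\eta)$ is supported on at most twelve planes of the types in Lemma 2. For $N=3$ they are all of the second kind. Therefore

$$
2|\langle S\psi,aV\psi\rangle|\le CR^{5/2}\|S\psi\|\,\|V\psi\|\le\tfrac14\langle N\rangle+C(1+|g|^2)R^5\langle D\rangle .
$$

Since $\gamma\le1+|g|^2$, on every sector with $N\ge3$ we obtain

$$
\mathcal L^*(A)\le-\frac N2+\frac LR+C(1+|g|^2)R^5D .\tag{10}
$$

Set $\kappa=c\,\Gamma R^{-5}$, with $c$ so small that on these sectors

$$
0\le\kappa A\le N,\qquad \kappa\,\mathcal L^*(A)\le-\kappa\Big(\frac N2-\frac LR\Big)+\frac\gamma2D .\tag{11}
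$$

### D. Asymptotic decay rate

We now prove Eq. (3). Take $R=4L/M$ and $\kappa'=\kappa M/N\le\kappa$. Then $L/R\le N/4$. After decreasing $c$ if necessary, we also have $\kappa'\|A\|\le Cc\,M^3/L^2\le1$.

Let $\psi(t)=e^{-iH_{\rm eff}t}\psi$. Its squared norm has derivative $-\frac\gamma2\langle D\rangle$. Since $A\ge0$, omitting the jump term in Eq. (1) can only lower the derivative of $\langle A\rangle$. Thus

$$
\frac{d}{dt}\langle1+\kappa'A\rangle\le-\frac{\kappa M}{4}\|\psi(t)\|^2\le-\frac{\kappa M}{8}\langle1+\kappa'A\rangle .
$$

Because $1\le1+\kappa'A\le2$, Eq. (3) follows.

The Liouvillian is block triangular in the particle numbers. Its eigenvalues are $-i(E-E'^*)$, where $E$ and $E'$ are eigenvalues of $H_{\rm eff}$ [11]. By Eq. (3), every eigenvalue involving a sector with $N\ge3$ has real part at most $-c\Gamma/L^5$. No many-body mode is therefore parametrically slower than the two-particle mode with $\alpha=5$ found in Ref. [1].

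## V. Universal long-time scaling

### A. Upper bound for all initial states

Let $N_+=N\,\mathbb 1_{N\ge3}$. We have $\mathcal L^*(N_+)\le-\gamma D\,\mathbb 1_{N\ge3}$. By Eq. (11), the functional $F=N_++\kappa A$ satisfies

$$
N_+\le F\le2N_+,\qquad \mathcal L^*(F)\le-\kappa\Big(\frac{N_+}2-\frac LR\,\mathbb 1_{N\ge3}\Big)\le-\frac\kappa4F+\frac{\kappa L}R .\tag{12}
$$

Integration gives, for every $R\ge1$,

$$
\langle N_+\rangle_{t+\tau}\le2e^{-\kappa\tau/4}\langle N_+\rangle_t+\frac{4L}R .\tag{13}
$$

To start an iteration, we use $D\ge N^2/L-N$. It implies $\dot{\mathcal N}\le-\gamma\mathcal N^2/(2L)$ as long as $\mathcal N\ge2L$. Hence $\mathcal N(t_0)\le2L$ at $t_0=1/\Gamma\ge1/\gamma$, for every initial state.

Suppose that $\langle N_+\rangle_{t_k}\le8L/2^k$. Apply Eq. (13) with $R=2^{k+1}$ and $2e^{-\kappa\tau/4}=1/4$. This gives $\langle N_+\rangle_{t_{k+1}}\le8L/2^{k+1}$, with $t_{k+1}-t_k=C2^{5k}/\Gamma$. Since $\langle N_+\rangle_t$ is nonincreasing,

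$$
\langle N_+\rangle_t\le CL(\Gamma t)^{-1/5}\qquad(\Gamma t\ge1).\tag{14}
$$

Finally, take $R=2L$. The middle expression in Eq. (12) is then at most $-\kappa F/8$, which gives exponential decay at a rate $c\Gamma/L^5$. For $\Gamma t\ge2$, we use Eq. (14) up to time $t/2$ and this decay afterwards. For $1\le\Gamma t\le2$, Eq. (14) suffices. Since $N\le2+N_+$, Eq. (2) follows, and Theorem 1 is proved. ∎

### B. The dressed Fermi sea

From now on $R=L/N_0$. Let $W$ consist of the $N_0$ momenta closest to $\pi/2$ that satisfy $e^{ikL}=(-1)^{N_0-1}$. They obey $|k-\pi/2|\le\pi/R$.

For $m\le N_0$ with the parity of $N_0$, let $\mathcal F_m$ be the span of the $m$-particle Slater determinants with momenta in $W$. We regard them as functions on $\mathbb Z^m$, normalized on $\{1,\dots,L\}^m$. The velocity $v_r=2\sin k_r$ of particle $r$ acts as

$$
v_r\chi(y)=-i\,[\chi(y+e_r)-\chi(y-e_r)].
$$

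On $W$, the multiplier $\omega=2-v$ satisfies $0\le\omega\le\pi^2/R^2$.

Let $\varphi$ be a function on $\mathbb Z^m$ that is invariant under the shift $(y_1,\dots,y_m)\mapsto(y_2,\dots,y_m,y_1+L)$. We denote by $[\varphi]$ the symmetric periodic wavefunction that equals $\varphi$ on the region $y_1\le\dots\le y_m\le y_1+L$. For $\chi\in\mathcal F_m$ define

$$
J_0\chi=[\chi],\qquad J\chi=[\chi+\mu B\chi],\qquad \mu=\frac{2i}g,\qquad
B=\sum_{r<s}\Big(\frac12-\frac{y_s-y_r}L\Big)(v_s-v_r).\tag{15}
$$

Both $\chi$ and $B\chi$ are shift invariant. For $B\chi$, this holds because $\frac12-d/L$ changes sign under $d\mapsto L-d$. The map $J_0$ is the Bose–Fermi isometry.

Let $P$ be the orthogonal projector onto $\bigoplus_mJ\mathcal F_m$, and let $Q=1-P$. Set

$$
\Lambda=\frac{\Gamma_0N_0}{R^5},\qquad \zeta=\frac1\gamma\Big(\frac{N_0^2}{R^2}+\frac1{R^{3/2}}\Big).
$$

The hypotheses of Theorem 2 make $N_0\zeta$ as small as we wish. Indeed, $N_0^3/R^2=N_0^5/L^2\le c\gamma_*$ and $N_0R^{-3/2}\le(c\gamma_*/L)^{1/2}\le\sqrt c\,\gamma$.

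**Lemma 3.** *Let $\zeta\le c$. For vectors $p=Pp$ and $q=Qq$ of norm at most one in the same sector,*

$$
\|\mathbf bp\|\le C\sqrt\Lambda,\qquad\|Q\mathbf bp\|\le C\zeta\sqrt\Lambda,\qquad
|\langle H_{\rm eff}p,q\rangle|\le C\zeta\big(\Lambda+\sqrt\Lambda\,\|\mathbf bq\|\big).\tag{16}
$$

The proof is in Appendix C. The lemma says that the slow subspace is almost invariant under both the Hamiltonian and the jumps.

### C. Lower bound

Write a unit vector of the $m$-particle sector as $\psi=p+q$, with $p=P\psi$. Using $H_{\rm eff}^\dagger=H_{\rm eff}+i\mathbf b^\dagger\mathbf b$, we find

$$
\big\langle i(H^\dagger_{\rm eff}P-PH_{\rm eff})\big\rangle=2\,{\rm Im}\langle H_{\rm eff}p,q\rangle-\|\mathbf bp\|^2-2\,{\rm Re}\langle\mathbf bp,\mathbf bq\rangle .\tag{17}
$$

Adding the jump term $\|P\mathbf b\psi\|^2$ gives

$$
\langle\mathcal L^*(P)\rangle=2\,{\rm Im}\langle H_{\rm eff}p,q\rangle-\|Q\mathbf bp\|^2-2\,{\rm Re}\langle Q\mathbf bp,Q\mathbf bq\rangle+\|P\mathbf bq\|^2 .
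$$

A jump removes two particles, so

$$
\langle\mathcal L^*(NP)\rangle=m\langle\mathcal L^*(P)\rangle-2\|P\mathbf bp+P\mathbf bq\|^2 .
$$

For $m\ge2$, the terms in $\|P\mathbf bq\|^2$ have a nonnegative sum. For $m\le1$ there are no jumps, the range of $P$ is invariant, and the whole expression vanishes. We now use Lemma 3, $m\zeta\le1$ and $\|\mathbf bq\|\le\|\mathbf b\psi\|+C\sqrt\Lambda$ to obtain

$$
\langle\mathcal L^*(NP)\rangle\ge-C\big(\Lambda+\sqrt\Lambda\,\|\mathbf b\psi\|\big)\ge-C\Lambda-\|\mathbf b\psi\|^2 .
$$

Since $\mathcal L^*(N)=-2\mathbf b^\dagger\mathbf b$, on all the sectors considered we have

$$
\mathcal L^*\big(NP-\tfrac12N\big)\ge-C\Lambda .\tag{18}
$$

Choose $\psi_0\in J\mathcal F_{N_0}$, the dressed filled sea. The observable $NP-N/2$ has initial value $N_0/2$ and is bounded above by $N/2$. Hence $\mathcal N(t)\ge N_0-C\Lambda t$, which is the first bound in Eq. (4).

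Under the no-click evolution, Eq. (17) gives in the same way $\frac d{dt}\langle P-\frac12\rangle\ge-C\Lambda$. Therefore $\|\psi(t)\|^2\ge1-C\Lambda t$. This proves Theorem 2. ∎

To prove the Corollary, take $N_0=\lfloor c'L(\Gamma_0t)^{-1/5}\rfloor$ with $c'$ small. In the stated window, $N_0\ge8$ and $N_0^5\le c\gamma_*L^2$. Equation (4) then gives $\mathcal N(t)-2\ge N_0/4$. In that window we also have $\Gamma t\ge1$, because $|g|\ge\gamma/2$ and $\gamma L\ge1$. So Eq. (2) gives the upper bound. ∎

The optimal state depends on $t$. An equal mixture of the $O(\log L)$ states with $N_0=2^k$ is a single initial state that attains the lower bound in the whole window, up to a factor $\log L$.

### D. Quantum Zeno effect

For $|g|\ge1$ we have $\Gamma_0/2\le\Gamma\le\Gamma_0$. The two sides of Eq. (5) then agree up to a numerical factor, including their dependence on the couplings. The relevant rate is $\gamma/(U^2+\gamma^2/4)$, which is proportional to the two-particle rate $\Gamma_u$ of Ref. [1]. It decreases as $1/\gamma$ for strong losses, so the Zeno slowing down is exact at the level of the many-body scaling law.

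For $|g|<1$ the exponent is unchanged, but the two prefactors differ by a factor of order $|g|^{-2/5}$.

## VI. Conclusions and perspectives

We have shown that the slowest relaxation of the lossy Bose–Hubbard ring has exponent $\beta=1/5$ at every coupling. A single Lyapunov functional gives both this exponent and the bound $\lambda_{\rm ADR}\gtrsim L^{-5}$ for $N\ge3$. The two correspond to choosing the scale $R$ of order $1/n$ and of order $L$, respectively, which explains the relation $\beta=1/\alpha$.

Three questions remain open. First, our upper bound holds in the thermodynamic limit, but our lower bound requires $t\gg L^3$. We have not proved that $t^{-1/5}$ is attained when $L\to\infty$ first. Second, we have not determined the exponent of a typical state, for which kinetic theory predicts a faster decay [6,9]. Third, the same scaling argument suggests $\beta=1/3$ in the continuum, where $\alpha=3$. Our proof does not cover that case, because Lemma 1 uses the bounded lattice hopping.

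## Appendix A: Proof of Lemma 1

**Part (a).** By Eq. (7), $S$ is the sum of an interaction part and a hopping part.

The interaction part is $\frac g2[D(n(z))-D(\eta)]V\psi(z)$. It vanishes if $w(z)=1$ and equals $gV\psi(z)$ if $w(z)=1/2$. It is supported where a gap vanishes, and its squared norm is at most $3|g|^2\langle D\rangle$.

Let $T=h+H^\eta_{\rm hop}$. The hopping part is

$$
\sum_{z'}T(z,z')\,[w(z)-w(z')]\,\tilde\psi(z'),\tag{A1}
$$

where $z'$ runs over the configurations reached from $z$ by one hop.

If $w(z)\ne w(z')$, one of the two configurations is ordered, and they do not both have all gaps positive. A hop changes each gap by at most one. Hence the smallest gap of $z$ lies in $\{-1,0,1\}$, which proves the support statement. Such a hop either moves a tagged particle, or moves an untagged one onto or off $x_3$ or $x_1+L$. So Eq. (A1) has at most 14 nonzero terms.

*Cancellation.* Let $w(z)=1/2$, and suppose that a ring site next to the tie is empty. Either tied particle can hop there. The two resulting configurations have $T=-1$ and the same value of $\tilde\psi$. One has $w=1$ and the other has $w=0$. Their contributions to Eq. (A1) cancel.

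*Remaining terms.* Let $\nu$ be the largest occupation of $n(z')$ within distance one of a tagged site of $z'$. We claim that every nonzero term with $\nu=1$ is of the cancelling type.

- If $z'$ is ordered, then $w(z')=1$, and $z$ is ordered with exactly one tie.
- If $z'$ is not ordered, then $w(z)>0$ and a gap of $z$ vanishes.

In both cases $w(z)=1/2$. Since $\nu=1$, the hop separates the tied pair and its destination was empty. This proves the claim, so all remaining terms have $\nu\ge2$.

For these terms,

$$
|T(z,z')\tilde\psi(z')|^2\le2\nu(\nu+1)\,|\psi(n(z'))|^2\le6\nu(\nu-1)\,|\psi(n(z'))|^2 .\tag{A2}
$$

If $w(z')>0$, this follows from $n(z')!/\eta'!\le2$ and $|T|^2\le\nu(\nu+1)$. If $w(z)>0$, we use $n(z)!/\eta!\le2$ in Eq. (6). The factor multiplying $|\psi(n(z'))|^2$ is then at most $2\nu$ for a tagged hop. For an untagged hop from $j$ to $l$, it is at most $2\eta_j\,n_l(z')\le2(\nu+1)\nu$.

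Finally, fix $n=n(z')$ and a site $j$ at which $\nu$ is attained. One of $z,z'$ has $w>0$, so its tagged particles are consecutive, and one of them is within distance two of $j$. The tagged sites therefore lie among a bounded number of occupied sites nearest to $j$. Together with the bounded number of relevant hops, this leaves at most $C$ choices for $(z,z')$.

By Cauchy–Schwarz and Eq. (A2), the squared norm of Eq. (A1) is at most

$$
C\sum_n\sum_jn_j(n_j-1)|\psi(n)|^2=C\langle D\rangle .
$$

**Part (b).** The subtracted operator is nonnegative. For $N\le4$ the first sum vanishes. For $N=5$ it is at most $3\|a\|D$, since $V^\dagger V\le3$ after the jump.

Let $N\ge6$, and let $\eta\neq0$ be the untagged configuration after the jump. We fix its representative by $0\le\min\eta<L$. Both expectation values are then sums over $(\eta,j)$ of the quadratic form of $a$. It is evaluated on $(Vb_j^2\psi)(\cdot,\eta)$ in the first and on $((b_j^\eta)^2V\psi)(\cdot,\eta)$ in the second.

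If $\min\eta<j<\max\eta$, then $w(x,\eta+2e_j)=w(x,\eta)$ for every $x$. By Eq. (7), these terms cancel exactly. We discard the other subtracted terms, which is allowed because $a\ge0$.

In the remaining terms of the first sum, $j$ lies in the closed arc $[y_{i-1},y_{i+3}]$ around the tagged triple. If site $j$ holds $m$ particles, at most $m+4$ markings have this property. If $m\ge3$, at most two of them have $w>0$. The remaining terms are thus bounded by $6\|a\|\sum_j\|b_j^2\psi\|^2=6\|a\|\langle D\rangle$. ∎

## Appendix B: Proof of Lemma 2

Let $\xi_1,\xi_3$ be independent random variables with density $R(1-R|\xi|)_+$, and let $\xi_2=-\xi_1-\xi_3$. Then $f(d)=\mathbb E\cos(\xi_1d)\ge1-|d|/(3R)$ and $G(x)=\mathbb E\,e^{i\xi\cdot x}$. Define

$$
a=\int_0^\infty e^{-2\epsilon t}\,e^{iht}Ge^{-iht}\,dt\ge0 .
$$

Integration by parts gives $i[h,a]=-G+2\epsilon a$.

Let $E(k)=-2\sum_r\cos k_r$ and $\Delta=E(k+\xi)-E(k)$. We use $|\hat\varphi(k)\hat\varphi(k+\xi)|\le\frac12(|\hat\varphi(k)|^2+|\hat\varphi(k+\xi)|^2)$ and the symmetry $\xi\to-\xi$. With the normalized measure on momenta, this gives

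$$
\langle\varphi,a\varphi\rangle\le\int m(k)|\hat\varphi(k)|^2dk,\qquad
m(k)=\mathbb E\frac1{|2\epsilon+i\Delta|}\le\int_{2\epsilon}^\infty\mathbb P(|\Delta|\le\lambda)\frac{d\lambda}{\lambda^2}.\tag{B1}
$$

Fix $r\ne s$. The variables $\xi_\pm=\xi_r\pm\xi_s$ lie in $[-4/R,4/R]$ and have joint density at most $R^2/2$. Put

$$
u_-(k)={\rm dist}(k_r-k_s,2\pi\mathbb Z),\qquad u_+(k)={\rm dist}(k_r+k_s-\pi,2\pi\mathbb Z).
$$

At fixed $\xi_+$, and with $k'=k+\xi$,

$$
\Big|\frac{\partial\Delta}{\partial\xi_-}\Big|=2\Big|\cos\frac{k_r'+k_s'}2\,\sin\frac{k'_r-k'_s}2\Big|\ge\frac2{\pi^2}\,u_+(k')\,u_-(k').
$$

For $\theta>0$, the event $\min u_\pm(k')<\theta$ has probability at most $CR\theta$. Outside it, and for each $\xi_+$, the variable $\xi_-$ ranges over at most three intervals. On each of them $\Delta$ is monotone, with slope at least $2\theta^2/\pi^2$ in absolute value. Hence

$$
\mathbb P(|\Delta|\le\lambda)\le CR\theta+CR\lambda/\theta^2 .
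$$

Choosing $\theta=\lambda^{1/3}$ and using Eq. (B1) gives $m\le CR\epsilon^{-2/3}$. We fix $\epsilon=cR^{-3}$ with $c$ small. Then $2\epsilon\|a\|\le1/4$ and $\|a\|\le CR^3$, which are the first two bounds in Eq. (9).

Next let $\delta_{rs}(k)=\min u_\pm(k)$. If $\delta_{rs}\ge8/R$, then $u_\pm(k')\ge\delta_{rs}/2$ for every $\xi$. In this case

$$
\mathbb P(|\Delta|\le\lambda)\le\min\big(1,\,CR\lambda/\delta_{rs}^2\big)\le C\big(R\lambda/\delta_{rs}^2\big)^{3/4}.
$$

Combining this with Eq. (B1) and with $m\le CR^3$, we obtain for every pair $r\ne s$

$$
m(k)\le CR^3\,(1+R\,\delta_{rs}(k))^{-3/2}.\tag{B2}
$$

If $\varphi$ is supported on a plane $\Pi$, then $|\hat\varphi|$ is constant along the momentum direction normal to $\Pi$. Along that direction some $k_r$ winds once around the circle, while another component $k_s$ stays fixed. The function $\delta_{rs}$ is then the distance from $k_r$ to the two points $k_s$ and $\pi-k_s$. By Eq. (B2), the average of $m$ along the line is at most $CR^2$. Therefore $\|\mathbb 1_\Pi a\mathbb 1_\Pi\|\le CR^2$, and

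$$
\|\mathbb 1_\Pi a\|\le\|\mathbb 1_\Pi a\mathbb 1_\Pi\|^{1/2}\|a\|^{1/2}\le CR^{5/2}.
$$

On $\mathbb Z^3/(L,L,L)\mathbb Z$, the total momentum is restricted to $2\pi\mathbb Z/L$. The shifts $\xi$ and the directions $e_r-e_s$ preserve it, so the same proof applies. ∎

## Appendix C: Proof of Lemma 3

Let $\chi\in\mathcal F_m$ be normalized, and put $\vartheta=N_0^2/R^2$. On the ordered region, $|B\chi|\le\frac12\sum_{r<s}|(\omega_r-\omega_s)\chi|$. The right-hand side is symmetric and periodic, so

$$
\|(J-J_0)\chi\|\le C|\mu|\vartheta\le C\zeta ,\tag{C1}
$$

where we used $|\mu|\le4/\gamma$. Thus $\|J\chi\|\ge1/2$ for small $\zeta$, and it suffices to prove Eq. (16) for $p=J\chi$.

**Jumps.** At a coincidence $y_r=y_{r+1}$, antisymmetry makes $\chi$ vanish. It also cancels all terms of $B\chi$ except the one for the coinciding pair:

$$
B\chi=\tfrac12(v_{r+1}-v_r)\chi .\tag{C2}
$$

The coincidence $y_m=y_1+L$ is covered by shift invariance. The right-hand side of Eq. (C2) vanishes if there is a second coincidence. So $J\chi$ has at most one doubly occupied site and no higher occupancy.

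For a one-body multiplier $O$, let $(Oc)_j=L^{-1/2}\sum_{k\in W}O(k)e^{ikj}c_k$, where the $c_k$ are fermionic annihilators. Its norm is at most $R^{-1/2}\max_W|O|$. Equation (C2) becomes

$$
b_j^2J\chi=\frac\mu2J_0K_j\chi,\qquad K_j=-2i(c_{j+1}-c_{j-1})c_j=-2(\omega c)_jc_j,\qquad\|K_j\|\le\frac{C}{R^3}.\tag{C3}
$$

Hence $\|\mathbf bJ\chi\|^2\le C\gamma|\mu|^2LR^{-6}\le C\Lambda$. Since $K_j\chi\in\mathcal F_{m-2}$, we have $QJ_0K_j\chi=Q(J_0-J)K_j\chi$. Equation (C1) then gives the second bound in Eq. (16).

**Hamiltonian away from coincidences.** Let $H_0=-2\sum_r\cos k_r$ act on functions on $\mathbb Z^m$, and let $\varphi=\chi+\mu B\chi$. Since $[H_0,y_r]=-iv_r$,

$$
H_0\varphi=(1+\mu B)H_0\chi+\Theta\chi,\qquad\Theta=-\frac2{gL}\sum_{r<s}(v_s-v_r)^2 .\tag{C4}
$$

The operator $\Theta$ preserves $\mathcal F_m$, and there $\|\Theta\|\le C|\mu|N_0R^{-5}$. We may therefore write

$$
H_{\rm eff}J\chi=J(H_0+\Theta)\chi-\mu[B\Theta\chi]+\Xi,\qquad \Xi=H_{\rm eff}[\varphi]-[H_0\varphi].\tag{C5}
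$$

The first term lies in the range of $P$. The second has norm at most $C|\mu|^2\vartheta N_0R^{-5}\le C\zeta\Lambda$. The residual $\Xi$ vanishes on configurations without multiple occupancy. We estimate it on the others.

**One doubly occupied site.** At $y_r=y_{r+1}$, comparing the bosonic hopping with $H_0$ gives

$$
\Xi=-i(v_{r+1}-v_r)\varphi+g\varphi=-i\mu(v_{r+1}-v_r)B\chi .
$$

The second equality uses Eq. (C2) and $g\mu/2=i$. We move the velocities to the right of the coordinates, using $[v_r,y_r]=-2i\cos k_r$. Relabeling the coinciding particles as 1 and 2, we find

$$
|\Xi|\le|\mu|\Big\{\frac12\sum_{r<s}|(v_2-v_1)(v_s-v_r)\chi|+\frac2L\sum_{r=1,2}\sum_{s\ne r}|\cos k_r\,(v_s-v_r)\chi|\Big\}.\tag{C6}
$$

For a product $O=\prod_rO_r$ of one-body multipliers, the norm bound on $(Oc)_j$ gives

$$
m(m-1)\,\|\mathbb 1_{y_1=y_2}O\chi\|^2=\sum_j\Big\|\prod_{r>2}O_r\,(O_2c)_j(O_1c)_j\chi\Big\|^2\le\frac{N_0}R\prod_r\max_W|O_r|^2 .
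$$

We write $v_s-v_r=\omega_r-\omega_s$ in Eq. (C6) and use $|\cos k|\le\pi/R$ on $W$. The triangle inequality then bounds this part of $\Xi$ in norm by

$$
C|\mu|\,(N_0/R)^{1/2}N_0^2R^{-4}=C|\mu|\,\vartheta\,(N_0R^{-5})^{1/2}.
$$

**Higher multiple occupancy.** On these configurations both $\varphi$ and $H_0\varphi$ vanish, by Eqs. (C2) and (C4). Hence $\Xi=H_{\rm hop}J\chi$ there. We use $[b_j,H_{\rm hop}]=-(b_{j+1}+b_{j-1})$, Eq. (C3), and the identity $b_j(b_{j+1}+b_{j-1})J_0=\frac i2J_0K_j$. For $j\ne l$ they give

$$
b_j^2b_l^2H_{\rm hop}J\chi=-i\mu J_0K_jK_l\chi,\qquad
b_j^3H_{\rm hop}J\chi=-\frac{3\mu}2(b_{j+1}+b_{j-1})J_0K_j\chi .
$$

The first vector has norm at most $C|\mu|R^{-6}$. For the second, note that $c_jK_j=0$, so

$$
\|b_{j\pm1}J_0K_j\chi\|=\|(c_{j\pm1}\mp ic_j)K_j\chi\|\le CR^{-9/2}.
$$

Summing the squares over sites bounds this part of $\Xi$ in norm by $C|\mu|\big(LR^{-6}+L^{1/2}R^{-9/2}\big)$.

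**Conclusion.** Since $(N_0R^{-5})^{1/2}\le\vartheta$, the three contributions add up to

$$
\|\Xi\|\le C|\mu|\big(\vartheta+R^{-3/2}\big)(N_0R^{-5})^{1/2}\le C\zeta\sqrt{\gamma\Lambda}.
$$

On the support of $\Xi$ we have $D\ge2$. Therefore

$$
|\langle\Xi,q\rangle|\le\gamma^{-1/2}\|\Xi\|\,\|\mathbf bq\|\le C\zeta\sqrt\Lambda\,\|\mathbf bq\| .
$$

Together with Eq. (C5), this proves the last bound in Eq. (16). ∎
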